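\documentclass{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{A short proof of the classification of cyclotomic matrices\\ over the Eisenstein and Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Greaves's classification of the Hermitian matrices over $\Z[i]$ and $\Z[\omega]$ with spectral radius at most $2$. The proof uses no excluded subgraphs, no classification of root systems, and no computer.
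\end{abstract}
\end{frontmatter}

\section{Introduction}

Call a Hermitian matrix over an imaginary quadratic integer ring \textbf{cyclotomic} if its spectral radius is at most $2$. For such an $n\times n$ matrix $A$, the integer polynomial $z^n\det((z+1/z)I-A)$ has Mahler measure $1$. Knowing these matrices is therefore the first step in attacking Lehmer's problem for Hermitian matrices; see \cite{GT,MSbook}.

McKee and Smyth \cite{MS} found all cyclotomic matrices over $\Z$, using root systems. Taylor \cite{Taylor} dealt with the imaginary quadratic integer rings whose only units are $\pm1$. Greaves \cite{Greaves} settled the two remaining rings, $\Z[i]$ and $\Z[\omega]$, where $\omega=e^{\pi i/3}$. His proof uses some eighty excluded subgraphs, computer searches for the maximal graphs containing many of them, and three inductions on Gram vectors. The Eisenstein case is then obtained by adapting the Gaussian one. At the end one sees from the list that every maximal matrix satisfies $A^2=4I$.

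Our purpose is to prove Greaves's theorem in a few pages. We first show directly that every indecomposable cyclotomic matrix extends to one with $A^2=4I$, by minimising the rank of $4I-A^2$ over all extensions. We then solve $A^2=4I$. If $A/2$ maps some integral vector of norm $2$ to an integral vector, the infinite families appear. Otherwise, apart from trivial cases, $A$ is a quotient of one of four bipartite graphs by a group of order at most $4$, and it is enough to count the groups. The two rings are treated together, as are the charged and uncharged cases.

Several ingredients have earlier sources. The division into these two problems is due to Taylor \cite{TaylorThesis}. He classified the graphs with $A^2=4I$, which he called $4$-cyclotomic, and showed that they are the only maximal ones when the ring is not $\Z[i]$ or $\Z[\omega]$. The four bipartite graphs correspond to known weighing matrices of weight $4$. For these see Chan, Rodger and Seberry \cite{CRS} in the real case, and Best, Kharaghani and Ramp \cite{BKR}, who give the complex list but omit most of the case analysis; see also Wissing and van Dam \cite{WvD}. We derive what we need in Lemma~\ref{lem:bip}, in part by the standard analysis of $(0,2)$-graphs by distance from a vertex (compare \cite{Mulder}). The operation $\star$ below is the one used by Huang \cite{Huang} to sign the hypercube. The Clifford algebra description of that signing and of its quotients by translations is well known \cite{Iga}. So is the passage from a $\Z[i]$-matrix to a $\Z$-matrix of twice the order, which is used in this setting in \cite{GM}. None of the results of these papers is assumed. What we believe to be new is the extension argument of Section~\ref{sec:complete} and the way the list is derived in Sections~\ref{sec:families} and~\ref{sec:sporadic}.

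Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:results} we state the classification and reduce it to three theorems, which are proved in Sections~\ref{sec:complete}, \ref{sec:families} and~\ref{sec:sporadic}. Section~\ref{sec:other} contains a remark on other rings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices as graphs}

Let $R$ be $\Z[i]$ or $\Z[\omega]$. An \textbf{$R$-graph} is a Hermitian matrix $A$ over $R$, indexed by a finite set $V$ of vertices. Distinct vertices $u,v$ are adjacent if $A_{uv}\ne0$. The integer $A_{vv}$ is the \textbf{charge} of $v$, and $v$ is \textbf{charged} if $A_{vv}\neq 0$. A graph \textbf{contains} its principal submatrices, and indecomposable means connected.

We identify each vertex with the corresponding standard basis vector of $\C^V$, so that $Av$ is a column of $A$. We put $\ip{r,s}=s^*r$. The \textbf{norm} of a number or a vector is its squared length, and the \textbf{degree} of $v$ is the norm of $Av$. If $A$ is connected, then the only nonzero $A$-invariant subspace spanned by vertices is $\C^V$.

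\subsection{Equivalence and maximality}

To \textbf{switch} a vertex is to replace it by a unit multiple of itself; this conjugates $A$ by a diagonal matrix. Two graphs are \textbf{equivalent} if they are related by switching, relabelling, complex conjugation and negation.

A connected cyclotomic graph is \textbf{maximal} if no larger connected cyclotomic graph contains it. We call $A$ \textbf{full} if it is connected and $A^2=4I$. A graph is cyclotomic exactly when $4I-A^2$ is positive semidefinite, and then all degrees are at most $4$. In a full graph all degrees equal $4$, so full graphs are maximal.

\subsection{Small elements and vanishing sums}\label{sec:small}

The elements of $R$ of norm $1$, $2$, $3$, $4$ are, respectively, the associates of $1$, of $1+i$ (in $\Z[i]$ only), of $1+\omega$ (in $\Z[\omega]$ only), and of $2$. Two units are congruent modulo $2$ exactly when they agree up to sign.

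Put $\rho=\omega^2$. If three numbers of modulus $1$ have sum zero, then they are $\alpha,\rho\alpha,\rho^2\alpha$ for some $\alpha$. If four such numbers have sum zero, then they are the sides of a rhombus and so form two opposite pairs.

\section{Main results}\label{sec:results}

\subsection{The infinite families}

Take vertices $a_1,b_1,\dots,a_k,b_k$, together with $z$ and $z'$ where these occur below. Put
\[
p_j=a_j+b_j,\qquad m_j=a_j-b_j,\qquad [r,s]=rs^*+sr^*,\qquad L_k=\sum_{j=1}^{k-1}[m_j,p_{j+1}].
\]
For a unit $x$, define
\begin{equation}\label{eq:families}
\begin{aligned}
T_{2k}^{(x)}&=L_k+[xm_k,p_1] && (k\geqslant3),\\
C_{2k}^{+\pm}&=L_k+p_1p_1^*\pm m_km_k^* && (k\geqslant2),\\
C_{2k+1}&=L_k+[(1+i)p_1,z]+m_km_k^* && (k\geqslant1),\\
C_{2k+2}&=L_k+[(1+i)p_1,z]+[(1+i)m_k,z'] && (k\geqslant1),
\end{aligned}
\end{equation}
and write $T_{2k}=T_{2k}^{(1)}$. These are the families drawn in \cite{Greaves}. In each case half the matrix permutes, up to units, the orthogonal basis formed by the vectors $p_j$, $m_j$, $(1+i)z$, $(1+i)z'$ of norm $2$. It is thus both unitary and Hermitian, so these graphs are full.

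\subsection{The sporadic graphs}

For a Hermitian matrix $X$ and a scalar $\alpha$, put
\[
X\star\alpha=\begin{pmatrix}X&\alpha I\\ \bar\alpha I&-X\end{pmatrix},\qquad
\widetilde X=\begin{pmatrix}0&X\\X&0\end{pmatrix}.
\]
If $X^2=cI$, then $(X\star\alpha)^2=(c+\abs{\alpha}^2)I$. Repeated stars are read from the left. Let $F=(\rho^{jk})_{j,k\in\Z/3}$, and let $P$ be the permutation matrix of $j\mapsto-j$ on $\Z/3$. Then $FF^*=3I$ and $PF=FP$. Let
\[
Y=\begin{pmatrix}1&0&1&1\\0&-1&1&-1\\1&1&0&-1\\1&-1&-1&0\end{pmatrix},\qquad
K=i\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},
\]
so that $Y^2=K^2=3I$, and let $(s_0,\dots,s_6)=(-1,1,1,0,1,0,0)$. The following graphs are full:
\begin{gather*}
S_1=(2),\qquad S_2=(0)\star2,\qquad S_2^\dagger=(1)\star(1+\omega),\qquad S_4^\ddagger=(0)\star1\star(1+\omega),\\[1ex]
S_4=(1)\star1\star(1+i),\qquad
S_4^\dagger=\begin{pmatrix}1&1&-i&-1\\1&0&1&1+i\\i&1&-1&1\\-1&1-i&1&0\end{pmatrix},\qquad
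S_5=\begin{pmatrix}0&1&\rho&1&\bar\rho\\1&0&1&\rho&\bar\rho\\ \bar\rho&1&1&0&1\\1&\bar\rho&0&1&1\\ \rho&\rho&1&1&0\end{pmatrix},\\[1ex]
S_6=\begin{pmatrix}I&F\\F^*&-I\end{pmatrix},\qquad
S_6^\dagger=\begin{pmatrix}P&F\\F^*&-P\end{pmatrix},\qquad
S_7=(s_{j+k})_{j,k\in\Z/7},\\[1ex]
S_8=(1)\star1\star1\star1,\qquad S_8'=Y\star1,\qquad S_8^\dagger=K\star1,\\[1ex]
S_8^{\dagger\dagger}=\widetilde{S_4^\dagger},\quad S_8^\ddagger=\widetilde{S_4},\quad
S_{10}=\widetilde{S_5},\quad S_{12}=\widetilde{S_6},\quad S_{14}=\widetilde{S_7},\quad S_{16}=\widetilde{S_8}.
\end{gather*}
The subscript is the number of vertices. The names agree with those of \cite{Greaves}; see the end of Section~\ref{sec:sporadic}.

\subsection{The classification}

\begin{theorem}[Greaves]\label{thm:main}
Up to equivalence, the maximal indecomposable cyclotomic matrices over $R$ are
\[
T_{2k}\ (k\geqslant3),\quad C_{2k}^{++},\ C_{2k}^{+-}\ (k\geqslant2),\quad S_1,\ S_2,\ S_7,\ S_8,\ S_8',\ S_{14},\ S_{16},
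\]
together with
\begin{align*}
&T_{2k}^{(i)}\ (k\geqslant3),\quad C_{2k}\ (k\geqslant2),\quad C_{2k+1}\ (k\geqslant1),\quad S_4,\ S_4^\dagger,\ S_8^\dagger,\ S_8^{\dagger\dagger},\ S_8^\ddagger &&\text{if } R=\Z[i];\\
&T_{2k}^{(\omega)}\ (k\geqslant3),\quad S_2^\dagger,\ S_4^\ddagger,\ S_5,\ S_6,\ S_6^\dagger,\ S_{10},\ S_{12} &&\text{if } R=\Z[\omega].
\end{align*}
Each indecomposable cyclotomic matrix over $R$ is a principal submatrix of a maximal one.
\end{theorem}

This is Theorems 3.4 and 3.7 of \cite{Greaves}. The finer statements there follow on sorting the list by charges and by norms of entries. (The Eisenstein list in \cite{Greaves} also names $S_4^\dagger$, which is not a $\Z[\omega]$-graph.)

Call a graph \textbf{light} if all its entries have norm at most $2$. A \textbf{root} is a vector of norm $2$ in $R^V$. A root $r$ is an \textbf{even root} of the graph $B$ if $Br\in2R^V$. We prove three theorems.

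\begin{theorem}[Completion]\label{thm:complete}
Every connected cyclotomic $R$-graph is contained in a full $R$-graph.
\end{theorem}

\begin{theorem}[An even root]\label{thm:families}
A light full $R$-graph with an even root is equivalent to one of the graphs \eqref{eq:families}, with $x\in\{1,i,\omega\}$.
\end{theorem}

\begin{theorem}[No even root]\label{thm:sporadic}
Up to equivalence there are exactly ten light full $R$-graphs with no even root. They are $S_7$, $S_8$, $S_8'$, $S_{14}$, $S_{16}$, together with $S_4$, $S_4^\dagger$, $S_8^\dagger$, $S_8^{\dagger\dagger}$, $S_8^\ddagger$ if $R=\Z[i]$, and with $S_5$, $S_6$, $S_6^\dagger$, $S_{10}$, $S_{12}$ if $R=\Z[\omega]$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:complete}, the maximal graphs are exactly the full ones, and every connected cyclotomic graph lies in one. Theorems~\ref{thm:families} and~\ref{thm:sporadic} list the light full graphs. A full graph with an entry of norm $4$ is clearly equivalent to $S_1$ or $S_2$.

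Suppose that a full graph $B$ has an entry $\theta=B_{ba}$ of norm $3$. Then $a\ne b$, and
\[
Ba=\theta b+\alpha a',\qquad Bb=\bar\theta a+\beta b'
\]
for units $\alpha,\beta$ and vertices $a'\ne b$, $b'\ne a$. Applying $B$ gives
\[
\alpha Ba'=a-\theta\beta b',\qquad \beta Bb'=b-\bar\theta\alpha a'.
\]
Thus $V=\{a,b,a',b'\}$ and $B_{b'a'}$ has norm $3$. So $a'\ne b'$, and $a'=a$ if and only if $b'=b$. If $a'=a$, then $\beta=-\alpha=\pm1$ and we obtain $S_2^\dagger$. Otherwise we can switch so that $\theta=1+\omega$ and $\alpha=\beta=1$. This determines $B$, which is therefore equivalent to $S_4^\ddagger$.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

For a cyclotomic graph $A$, write $D=4I-A^2$ and define the \textbf{defect}
\[
\delta(A)=\rank D=\rank(2I+A)+\rank(2I-A)-\abs{V}.
\]
A connected cyclotomic graph is full exactly when its defect is $0$. Since $D$ is positive semidefinite, $Dv=0$ for every vertex $v$ of degree $4$.

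\subsection{Attaching vertices}

\begin{lemma}\label{lem:attach}
Let $A$ be connected and cyclotomic. Let $b=D\xi$ be a nonzero vector in $R^V$, where $\xi\in\C^V$, and put $q=\xi^*D\xi$ and $t=\xi^*AD\xi$. Suppose that $c\in\Z$ makes both of the numbers
\[
\sigma_\pm=2(1-q)\pm(c+t)
\]
nonnegative. Then $A'=\left(\begin{smallmatrix}A&b\\b^*&c\end{smallmatrix}\right)$ is connected and cyclotomic, and $\delta(A')=\delta(A)+1-e$, where $e$ is the number of zeros among $\sigma_+,\sigma_-$.
\end{lemma}

\begin{proof}
We have $b=(2I\pm A)\eta_\pm$ with $\eta_\pm=(2I\mp A)\xi$. Clearing the last row and column shows that $2I\pm A'$ is congruent to the direct sum of $2I\pm A$ and the scalar $2\pm c-\eta_\pm^*b=\sigma_\pm$.
\end{proof}

\begin{lemma}[Lowering the defect]\label{lem:lower}
In each of the following cases, the connected cyclotomic graph $A$ is contained in a connected cyclotomic graph of smaller defect.
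\begin{enumerate}
\item[(i)] Some vertex has degree $3$.
\item[(ii)] $Ab=0$ for some $b\in R^V$ of norm $2$ or $4$.
\item[(iii)] Some $b\in R^V$ has norm $3$ and satisfies $Ab=0$, or has norm $2$ and satisfies $Db=3b$; and $b$ has unit coordinates $\beta_1,\beta_2$ at two vertices $y_1,y_2$ of degree $2$ with $\ip{Ay_1,Ay_2}=-\bar\beta_1\beta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:attach}.

(i) If $v$ has degree $3$, take $\xi=v$. Then $q=1$ and $t\in\Z$, and the choice $c=-t$ lowers the defect by $1$.

(ii) Take $\xi=b/4$, so that $t=0$. If $b$ has norm $4$, then $q=1$, and $c=0$ lowers the defect. If $b$ has norm $2$, then $q=1/2$, and $c=1$ leaves the defect unchanged. The new vertex then has degree $3$, so (i) applies.

(iii) Take $\xi=b/4$ or $\xi=b/3$ respectively. Then $q\leqslant3/4$, so an integer $c$ nearest to $-t$ is admissible. The defect rises by at most $1$. In $A'$ the vertices $y_1,y_2$ have degree $3$ and orthogonal columns. Apply (i) at $y_1$. By this orthogonality the attached vertex is not adjacent to $y_2$, so we can apply (i) again at $y_2$. In total the defect falls.
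\end{proof}

\subsection{Extensions of least defect}

Among the connected cyclotomic graphs containing the given one, let $A$ have least defect. Then none of (i)--(iii) holds, and in particular every degree is $4$ or at most $2$. Suppose that $\delta(A)>0$.

If all degrees are at most $2$, then $A$ is a single edge $(0)\star\alpha$ with $\alpha$ of norm $2$, an uncharged cycle with unit weights, or a path with unit weights whose only possible charges are $\pm1$ at its ends. The first lies in $(0)\star\alpha\star\alpha$. Up to equivalence, the others occur among the vertices $a_1,\dots,a_k$ of some $T_{2k}^{(x)}$ or $C_{2k}^{+\pm}$. These graphs have defect $0$, contrary to the choice of $A$.

Not all degrees are $4$, since $D\ne0$. So some vertex $x$ of degree $4$ has neighbours of degree at most $2$. Let these be $y_1,\dots,y_m$, and let $\alpha_j=A_{y_jx}$. Switch so that $\alpha_j=1$ whenever $\alpha_j$ is a unit. We can write
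\[
A(\alpha_jy_j)=\abs{\alpha_j}^2x+w_j,
\]
where either $w_j=0$, or $\alpha_j=1$ and $w_j$ is a unit multiple of a vertex other than $x$. Put
\[
u=\sum_j\alpha_jy_j,\qquad w=\sum_jw_j,\qquad \kappa=\sum_j\abs{\alpha_j}^2\leqslant4,
\]
so that $Au=\kappa x+w$. The vector $Ax-u$ is supported on vertices of degree $4$, and hence $Du=DAx=ADx=0$. Thus $A^2u=4u$. Taking the inner product with $\alpha_jy_j$ gives
\begin{equation}\label{eq:key}
\ip{w,w_j}=(4-\kappa)\abs{\alpha_j}^2\qquad(1\leqslant j\leqslant m).
\end{equation}
If $\kappa<4$, then no $w_j$ vanishes, so $m=\kappa$ and $Ay_j=x+w_j$ for all $j$. For $\kappa=1$, equation \eqref{eq:key} would read $1=3$. Three cases remain.

\paragraph{Case 1} $\kappa=2$. Equation \eqref{eq:key} gives $w_1=w_2$. So $A(y_1-y_2)=0$, and (ii) holds.

\paragraph{Case 2} $\kappa=3$. Equation \eqref{eq:key} says that $w_j$ equals the component of $w$ at the vertex supporting $w_j$. The $w_j$ supported at a given vertex therefore all equal their own sum, so there is at most one of them. Hence $w_1,w_2,w_3$ are orthonormal.

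Suppose that some vertex $y\notin\{y_1,y_2,y_3\}$ of degree at most $2$ has $\ip{Ay,w_j}\ne0$ for some $j$. As $y$ is not adjacent to $x$, we have
\[
\sum_j\ip{Ay,w_j}=\ip{Ay,Au}=4\ip{y,u}=0.
\]
After renumbering, it follows that $Ay=\beta(w_1-w_2)$ for a unit $\beta$. Then $b=y_1-y_2-\bar\beta y$ satisfies $Ab=0$, and (iii) holds.

If there is no such $y$, put $b=y_1-y_2$. For every vertex $v$,
\[
\ip{Db,v}=4\ip{b,v}-\ip{w_1-w_2,Av}.
\]
This equals $3\ip{b,v}$ for $v=y_1,y_2,y_3$. It vanishes at the other vertices of degree at most $2$ by assumption, and at those of degree $4$ because $Dv=0$. So $Db=3b$, and again (iii) holds.

\paragraph{Case 3} $\kappa=4$. Summing \eqref{eq:key} over $j$ gives $w=0$. By Section~\ref{sec:small}, the indices split into singletons with $w_j=0$, pairs with $w_j=-w_l\neq0$, and at most one triple.

If there is no triple, each part contributes $1$ or $2$ to $\kappa$, so the parts can be gathered into two groups contributing $2$ each. The corresponding decomposition $u=u'+u''$ has $Au'=Au''=2x$. So (ii) holds with $b=u'-u''$.

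If there is a triple, number it so that $w_j=\rho^jw_3$ for $j=1,2,3$. Then $b=\rho y_1+\rho^2y_2+y_3$ satisfies $Ab=0$. Also $\ip{Ay_1,Ay_2}=1+\bar\rho=-\rho$, so (iii) holds.

\medskip
Each case contradicts the choice of $A$. Hence $\delta(A)=0$, and Theorem~\ref{thm:complete} is proved.

\section{Proof of Theorem~\ref{thm:families}}\label{sec:families}

Let $B$ be a light full graph with an even root, and let $U=B/2$, a unitary involution. Note that $\abs V\geqslant3$, since the charges have norm at most $1$ and the degrees are $4$.

\subsection{Frames}

In this section we identify roots that differ by a unit factor. A root is then $(1+i)z$ for a vertex $z$, or $a+\beta b$ for distinct vertices $a,b$ and a unit $\beta$. The \textbf{partner} of $a+\beta b$ is $a-\beta b$. If the supports of two orthogonal roots meet, then the roots are partners. A \textbf{frame} is an orthogonal basis of $\C^V$ consisting of roots.

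\begin{lemma}\label{lem:frame}
The involution $U$ permutes the members of some frame.
\end{lemma}

\begin{proof}
The set $\Phi$ of even roots is closed under $U$ and under taking partners. Its span is therefore $B$-invariant and spanned by vertices, so it is $\C^V$. If the members of $\Phi$ are pairwise orthogonal, then $\Phi$ is the required frame.

Otherwise, join two members of $\Phi$ when they are not orthogonal, and let $\Psi$ be a component with more than one member. A root that is joined to $r$ is not orthogonal to the partner of $r$, so $\Psi$ is closed under taking partners. Hence $\Psi$ spans $\C^W$ for some $W\subseteq V$. Likewise the component $U\Psi$ spans some $\C^{W'}$. The sets $W,W'$ are equal or disjoint, and $V=W\cup W'$ by connectedness.

Any two vertices of $W$ are linked by a chain of supports of even roots. So the columns of $B$ indexed by $W$ are congruent modulo $2$, up to unit factors. A row indexed by a vertex of $W'$ is supported in $W$. Since $B$ is light, its $\abs W$ entries there must all have the same norm. Therefore $\abs W$ is $2$ or $4$.

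Split $W$ into pairs, and take for each pair an even root with that support, together with its partner. This gives an orthogonal basis of $\C^W$. If $W'\ne W$, this basis and its image under $U$ form the required frame.

If $W'=W=V$, then $\abs V=4$ and every entry of $B$ is a unit. So no root $(1+i)z$ is even, and by Section~\ref{sec:small} each pair of vertices supports exactly two even roots. Thus $\Phi$ contains exactly three frames, one for each splitting of $V$ into pairs. The involution $U$ must fix one of them.
\end{proof}

\subsection{Reading off the graph}

Take a frame permuted by $U$. Then $B=\sum_r(Ur)r^*$, summed over the frame. Link each member of the frame to its partner, if it has one, and to its image under $U$, if that is a different member. Since $B$ is connected, the result is a single cycle or path, along which the two kinds of link alternate. An end of a path is either a root $(1+i)z$, or a root $r$ that has a partner and satisfies $Ur=\pm r$.

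Let $\{a_1,b_1\},\dots,\{a_k,b_k\}$ be the two-element supports, in the order in which they are met. We have $k\geqslant1$ because $\abs V\geqslant3$. By switching these pairs one after another, we may assume that the corresponding roots are $p_1,m_1,\dots,p_k,m_k$ and that $Um_j=p_{j+1}$ for $j<k$. This accounts for the term $L_k$ in \eqref{eq:families}.

In the case of a path, we may reverse it and negate $B$ before making this normalisation. According as $0$, $1$ or $2$ of its ends have the form $(1+i)z$, we obtain $C_{2k}^{+\pm}$, $C_{2k+1}$ or $C_{2k+2}$, after switching $z$ and $z'$.

In the case of a cycle, $Up_1=xm_k$ for a unit $x$, so $B=L_k+[xm_k,p_1]$ with $k\geqslant2$. Exchanging $a_k$ and $b_k$ replaces $x$ by $-x$, and conjugation replaces $x$ by $\bar x$. So we may take $x\in\{1,i,\omega\}$. For $k\geqslant3$ we have $T_{2k}^{(x)}$. For $k=2$ there is an entry $1+x$, so $x=i$ by lightness. Then $B$ is a $4$-cycle whose weights have norm $2$. Switching fixes three of the weights and $B^2=4I$ fixes the fourth, so $B$ is equivalent to $C_4$. This proves Theorem~\ref{thm:families}.

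\section{Proof of Theorem~\ref{thm:sporadic}}\label{sec:sporadic}

We show that there are at most ten equivalence classes over each ring, and then that the listed graphs supply ten. Put $R_0=\Z$ if $R=\Z[i]$, and $R_0=\Z[\omega]$ if $R=\Z[\omega]$. In both cases $2$ is prime in $R_0$. For $R_0$-graphs, roots and switching are taken over $R_0$.

\subsection{Four bipartite graphs}

We need the following unweighted graphs:
\begin{itemize}
\item $\Gamma_{10}$, the graph $K_{5,5}$ with a perfect matching removed;
\item $\Gamma_{12}$, two copies of $K_{3,3}$ with corresponding vertices joined;
\item $\Gamma_{14}$, the graph of non-incidence between points and lines of the Fano plane;
\item $\Gamma_{16}$, the $4$-cube.
\end{itemize}

\begin{lemma}\label{lem:bip}
Let $S$ be a full bipartite $R_0$-graph whose nonzero entries are units, and let $\Gamma$ be its underlying graph.
\begin{enumerate}
\item[(a)] If $S$ has no even root, then no two vertices have four common neighbours.
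\item[(b)] If no two vertices have four common neighbours, then $\Gamma$ is $\Gamma_{10}$, $\Gamma_{12}$, $\Gamma_{14}$ or $\Gamma_{16}$, and the first two require $R_0=\Z[\omega]$. Moreover, the labelled graph $\Gamma$ determines $S$ up to switching and conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
Each common neighbour of two vertices $u,v$ contributes a unit to the sum $\ip{Su,Sv}=0$. So there is never exactly one common neighbour, and we can use the facts in Section~\ref{sec:small}.

(a) Suppose that $u,v$ have four common neighbours. After switching,
\[
Su=w_1+w_2+w_3+w_4,\qquad Sv=w_1-w_2+\beta(w_3-w_4),
\]
so $S(u+v)\equiv(1+\beta)(w_3+w_4)\pmod 2$. If $2$ divides $1+\beta$, then $u+v$ is an even root. If not, applying $S$ to the congruence shows that $w_3+w_4$ is an even root.

(b) \emph{Suppose first that some $u,v$ have three common neighbours.} Then $R_0=\Z[\omega]$. After switching and possibly conjugating,
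\[
Su=w_0+w_1+w_2+x,\qquad Sv=w_0+\rho w_1+\rho^2w_2+y.
\]
For $j\ne k$, the contributions of $u$ and $v$ to $\ip{Sw_j,Sw_k}$ do not cancel. So $w_j,w_k$ have exactly one further common neighbour $t_{jk}$. After switching it, $St_{jk}$ has coordinates $\rho^{2j},\rho^{2k}$ at $w_j,w_k$.

If $t_{01},t_{02},t_{12}$ are distinct, then each is adjacent to only two of $w_0,w_1,w_2$. Orthogonality to $Su$ and $Sv$ shows that $St_{jk}$ has the nonzero coordinates $-\rho^{2j}-\rho^{2k}$ at $x$ and $-\rho^j-\rho^k$ at $y$. All ten vertices now have degree $4$. So $\Gamma=\Gamma_{10}$, and every weight is determined.

Otherwise the $t_{jk}$ are a single vertex $t$, and the block with rows $w_0,w_1,w_2$ and columns $u,v,t$ is $F$. The fourth neighbours of these six vertices are distinct. After switching them, the block of $S$ between its two sides contains $\left(\begin{smallmatrix}F&I\\I&X\end{smallmatrix}\right)$ for some $X$, and orthogonality of rows gives $X=-F^*$. So $\Gamma=\Gamma_{12}$, and every weight is determined.

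\emph{Suppose now that any two vertices have $0$ or $2$ common neighbours.} Fix a vertex $o$, with neighbours $1,2,3,4$. The vertices at distance $2$ from $o$ correspond bijectively to the six pairs $jk$ of these neighbours, which we view as the edges of $K_4$. Let $z$ be at distance $3$. Each $j$ has $0$ or $2$ common neighbours with $z$, so the edges adjacent to $z$ form a cycle in $K_4$. Two edges $jk,jl$ have exactly one common neighbour besides $j$, and it is at distance $3$. So each two-edge path of $K_4$ lies in the cycle of exactly one $z$.

In $K_4$, each two-edge path lies in one triangle and one quadrilateral, and every triangle shares such a path with every quadrilateral. Hence the vertices at distance $3$ correspond either to the three quadrilaterals or to the four triangles. In the first case all degrees are already $4$, and there are $14$ vertices. In the second, each triangle has one more neighbour. Any two triangles share exactly one edge, so this neighbour is the same for all four, and there are $16$ vertices. Thus at most two graphs arise. As $\Gamma_{14}$ and $\Gamma_{16}$ have the assumed property, they are these two.

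Finally, switch so that the edges at $o$ have weight $1$, and work outwards. Let $z$ be at distance $d\geqslant2$. By the description above, its neighbours at distance $d-1$ can be ordered so that consecutive ones have a common neighbour at distance $d-2$. Orthogonality of their columns determines the ratios of the weights joining them to $z$. Switching $z$ then fixes these weights.
\end{proof}

\subsection{Passing to a cover}

Let $B$ be a light full $R$-graph with no even root. Regard $R^V\oplus R^V$ as a free $R_0$-module with basis $(\varepsilon v,0)$, $(0,\varepsilon v)$ for $v\in V$. Here $\varepsilon\in\{1,i\}$ if $R=\Z[i]$, and $\varepsilon=1$ if $R=\Z[\omega]$. We say that these basis vectors lie over $v$. The \textbf{cover} of $B$ is the matrix, in this basis, of the map $(r,s)\mapsto(Bs,Br)$.

The cover is a bipartite $R_0$-graph with square $4I$. Its nonzero entries are units because $B$ is light. An even root of the cover would give either an even root of $B$ or a column of $B$ divisible by $2$, so there is none. Lemma~\ref{lem:bip} therefore applies to each component.

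The cover commutes with the monomial map $\tau(r,s)=(s,r)$. If $R=\Z[i]$, it also commutes with the signed permutation $J(r,s)=(ir,is)$. These maps induce a group $G$ of permutations of the vertices, namely $\{1,\tau\}$ or the four-group $\{1,\tau,J,J\tau\}$. It acts regularly on the vertices over each $v$.

Choose a component $S$ of the cover, with underlying graph $\Gamma$, and let $H$ be its stabiliser in $G$. Since $B$ is connected, $\Gamma$ has vertices over every $v$, and these form a single $H$-orbit. We view $H$ as a group of automorphisms of $\Gamma$, acting freely on the vertices.

\begin{lemma}\label{lem:descent}
The isomorphism type of the pair $(\Gamma,H)$ determines the $R$-graph $B$ up to equivalence.
\end{lemma}

\begin{proof}
Let $\pi\colon\C^\Gamma\to\C^V$ be the $\C$-linear map taking the vertices $(\varepsilon v,0)$ and $(0,\varepsilon v)$ to $\varepsilon v$. Then $\pi S=B\pi$. For $h=1,\tau,J,J\tau$ in $H$, let $\hat h$ be the monomial matrix $I$, $\tau$, $-iJ$, $-iJ\tau$ on $\C^\Gamma$, respectively. Then $h\mapsto\hat h$ is a homomorphism, $\hat h$ commutes with $S$, and $\pi\hat h=\pi$.

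The quotient of $\C^\Gamma$ by the span of all vectors $\hat h\xi-\xi$ is spanned by one vertex from each orbit. The map $\pi$ takes these vertices to the members of $V$, up to units. So they form a basis of the quotient, and in this basis $S$ acts as a switching of $B$. Thus $S$ and the matrices $\hat h$ determine $B$.

Suppose that $B'$ gives the same pair $(\Gamma,H)$. By Lemma~\ref{lem:bip}, after switching and possibly conjugating, we may assume that it gives the same $S$. Its matrices $\hat h'$ differ from the $\hat h$ by diagonal matrices commuting with $S$, and these are scalar because $S$ is connected. Hence $\hat h'=\chi(h)\hat h$ for a character $\chi$ of $H$, which we extend to $G$.

The characters of $G$ are generated by $\chi_1$, which is $-1$ on the elements exchanging the two sides, and, if $R=\Z[i]$, by $\chi_2$, which is $-1$ on $J$ and $J\tau$. Switching one side of $\Gamma$ by $-1$ multiplies each $\hat h$ by $\chi_1(h)$ and negates $S$. So twisting by $\chi_1$ replaces $B$ by $-B$. If $R=\Z[i]$, conjugation multiplies each $\hat h$ by $\chi_2(h)$ and fixes $S$. So twisting by $\chi_2$ replaces $B$ by $\bar B$. Hence $B'$ is equivalent to $B$.
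\end{proof}

\subsection{Counting the pairs $(\Gamma,H)$}

The graphs $\Gamma_{10}$ and $\Gamma_{12}$ occur only for $R=\Z[\omega]$. If $H\ne1$ for these, then $\Gamma$ is the whole cover, and $(\Gamma,H)$ is determined by the positions of the zeros of $B$.

\paragraph{The graph $\Gamma_{10}$}
Let $H\ne1$. Then $B$ has order $5$, and its zeros are at the positions $(v,\sigma v)$ for a permutation $\sigma$ with $\sigma^2=1$. Five eigenvalues $\pm2$ cannot have sum zero, so $\sigma\ne1$. If $\sigma$ had two transpositions, there would be adjacent charged vertices $u,v$. Then $(B^2)_{uv}$ would be $(B_{uu}+B_{vv})B_{uv}$ plus one unit, which is nonzero modulo $2$. So $\sigma$ is a transposition. Counting $H=1$, there are at most two pairs.

\paragraph{The graph $\Gamma_{12}$}
Let $H\ne1$. The graph contains only two copies of $K_{3,3}$. If $\tau$ preserved them, $B$ would have a principal $3\times3$ block with square $3I$. Its trace would be both an integer and an odd multiple of $\sqrt3$. So $\tau$ exchanges the two copies, and
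\[
B=\begin{pmatrix}P_1&N\\N^*&P_2\end{pmatrix},
\]
where $N$ is a $3\times3$ matrix of units and $P_1,P_2$ are Hermitian and monomial. From $B^2=4I$ we get $P_2=-N^*P_1N/3$. If $P_1$ is diagonal, then its trace is odd, and every diagonal entry of $P_2$ equals $-\tr(P_1)/3\ne0$. So $P_2$ is diagonal, and the converse holds by symmetry. Thus $P_1,P_2$ are both diagonal or both have the pattern of a transposition. Counting $H=1$, there are at most three pairs.

\paragraph{The graph $\Gamma_{14}$}
Each side has seven vertices, so an involution preserving the sides has a fixed vertex. Hence $H$ is trivial or is generated by one involution exchanging points and lines. Such a polarity is given by a nondegenerate symmetric bilinear form $\phi$ on $\F_2^3$, and this form is unique up to isometry. Indeed, $v\mapsto\phi(v,v)$ is linear, and it is nonzero because the dimension is odd. Its kernel is a plane on which $\phi$ is alternating, and nonzero because totally isotropic subspaces have dimension at most $1$. So $\phi$ is the orthogonal sum of a hyperbolic plane and a nondegenerate line. Over either ring there are at most two pairs.

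\paragraph{The graph $\Gamma_{16}$}
The automorphisms of the cube $\F_2^4$ are the maps $v\mapsto\sigma v+t$, where $\sigma$ permutes the coordinates. For an involution, $\sigma^2=1$ and $\sigma t=t$. After conjugating by a translation, $t$ vanishes on the coordinates moved by $\sigma$. The conjugacy class is then determined by the \textbf{type} $(f,s)$, where $f$ is the weight of $t$ and $s$ is the number of transpositions in $\sigma$. Here $f+2s\leqslant4$, and $f$ is the least distance between a vertex and its image. So the involutions without fixed vertices have the types
\[
(1,0),\ (1,1),\ (3,0)\quad\text{(exchanging the sides)},\qquad
(2,0),\ (2,1),\ (4,0)\quad\text{(preserving them)}.
\]

Let $\gamma_1,\dots,\gamma_4$ be anticommuting generators of a Clifford algebra, with $\gamma_j^2=1$. In the basis of monomials, left multiplication by $\gamma_1+\dots+\gamma_4$ is a signing of the cube with square $4I$. By Lemma~\ref{lem:bip} we may switch $S$ to this matrix. Right multiplication by a monomial commutes with $S$ and induces the corresponding translation. By connectedness, any monomial $R_0$-matrix that commutes with $S$ and induces the same translation is a scalar multiple of it. Now
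\[
(\gamma_1\gamma_2\gamma_3)^2=-1,\qquad(\gamma_1\gamma_2\gamma_3\gamma_4)^2=1,
\]
whereas $\tau^2=I$ and $J^2=-I$ as matrices. Since $-1$ is not a square in $R_0$, the element $\tau$ cannot have type $(3,0)$, and $J$ cannot have type $(4,0)$. Also $J\tau$ never takes a vertex to a neighbour, since the diagonal of $B$ is real. So, whenever they lie in $H$,
\[
\tau\text{ has type }(1,0)\text{ or }(1,1),\qquad J\text{ has type }(2,0)\text{ or }(2,1),\qquad J\tau\text{ has type }(3,0).
\]
The pairs with $\abs H\leqslant2$ thus number at most three over $\Z[\omega]$ and at most six over $\Z[i]$.

Let $\abs H=4$, so that $R=\Z[i]$. We may take $J\tau$ to be translation by $1110$. After conjugating by a translation, $\tau$ is $v\mapsto\sigma v+t$ with $t$ of weight $1$, and $\sigma$ fixes the fourth coordinate because $H$ is abelian. Recall that $J$ has $f=2$. Up to permuting the first three coordinates, this leaves $\sigma=1$ with $t=1000$, and $\sigma=(1\,2)$ with $t=0001$. So there are at most eight pairs over $\Z[i]$.

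\subsection{The ten graphs}

By Lemma~\ref{lem:descent}, there are at most $2+8=10$ classes over $\Z[i]$, and at most $2+3+2+3=10$ classes over $\Z[\omega]$.

The graphs listed in Theorem~\ref{thm:sporadic} are light and full. Each of their columns has a unit entry, so no root $(1+i)z$ is even. Any other even root would require two columns that are congruent modulo $2$ up to a unit, and hence have the same support. The only columns with the same support are $(1,1,i,-1)^\top$ and $(-i,1,-1,1)^\top$ in $S_4^\dagger$, and their copies in $S_8^{\dagger\dagger}$. Their first two coordinates show that they are not congruent up to a unit. So none of the graphs has an even root. Those of equal order are distinguished by the following invariants.
\[
\begin{array}{l|cc|cc|ccccc}
&S_4&S_4^\dagger&S_6&S_6^\dagger&S_8&S_8'&S_8^\dagger&S_8^{\dagger\dagger}&S_8^\ddagger\\ \hline
\text{charged vertices}&4&2&6&2&8&4&0&0&0\\
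\text{edges of norm }2&2&1&0&0&0&0&0&2&4
\end{array}
\]
We have ten inequivalent graphs over each ring. This proves Theorem~\ref{thm:sporadic}, and with it Theorem~\ref{thm:main}.

The fifteen light sporadic graphs drawn in \cite{Greaves} are full and pass the same test for even roots. Each has the order and invariants of our graph of the same name, and is therefore equivalent to it. The other four were identified by their order and largest entry in Section~\ref{sec:results}.

\section{Other quadratic integer rings}\label{sec:other}

Section~\ref{sec:complete} uses only that $R$ is a subring of $\C$, closed under conjugation, whose real elements are integers. Theorem~\ref{thm:complete} therefore holds, with the same proof, over $\Z$ and over every order in an imaginary quadratic field. Over all these rings the maximal connected cyclotomic graphs are exactly the connected solutions of $A^2=4I$. For the rings treated in \cite{MS} and \cite{Taylor}, this gives a proof of that fact which is independent of the classification.

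\end{document}
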